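\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Chaotic states and long time-delays]{Stability and synchronization
of chaotic states in systems with long time-delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At an equilibrium of a delay differential equation (DDE), a long delay makes
the phase of the feedback irrelevant for stability. The same has been
predicted for chaotic solutions, so that one spectral radius should decide
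whether a network with long delays synchronizes. We prove this for arbitrary
stationary dynamics whose instantaneous part contracts on a time scale much
shorter than the delay. Outside a small exceptional set, the rescaled Lyapunov
exponents depend on the coupling eigenvalue $\sigma$ asymptotically only
through the term $\ln|\sigma|$, and the stability region is a disc. The
exceptional set can be nonempty, but it disappears under arbitrarily weak
noise. If the instantaneous part is unstable, we show that its positive
exponents persist, and we find the exact delay beyond which no coupling
synchronizes robustly.
\end{abstract}

\maketitle
\tableofcontents{}

\section{Introduction}

Long time-delays occur when a signal travels for much longer than its receiver
needs to respond, as in coupled lasers and optoelectronic loops
\cite{Soriano,YG}. For equilibria of delay differential equations (DDE), this
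regime is well understood. Yanchuk, Wolfrum, Pereira and Turaev \cite{YWPT}
proved that an equilibrium is stable for all delays exactly when it is stable
for large ones. Their criterion expresses two facts: a feedback with a long
delay cannot remove an instability of the instantaneous part, and the phase of
such a feedback does not matter.

The states observed at long delays, however, are often chaotic. To see whether
the two facts hold along them, one has to study
\begin{equation}
\dot\xi(t)=A(t)\xi(t)+\sigma B(t)\xi(t-\tau),\qquad
\xi\in\C^n,\quad\sigma\in\C,\label{eq:lin}
\end{equation}
with irregular coefficients, which may themselves change with $\tau$. The
parameter $\sigma$ has a direct meaning in a network
\begin{equation}
\dot x_i(t)=f(x_i(t))+\sum_jG_{ij}\,g(x_j(t-\tau)),\label{eq:net}
\end{equation}
where the row sums of $G$ all equal $1$, or all equal $0$ for diffusive
coupling. The transverse perturbations of a synchronous solution $x_i=x$ obey
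\eqref{eq:lin} with $A(t)=Df(x(t))$ and $B(t)=Dg(x(t-\tau))$, and $\sigma$ runs
over the transverse eigenvalues of $G$. The largest Lyapunov exponent
$\lambda_1(\sigma)$ of \eqref{eq:lin} is the \emph{master stability function}
\cite{PC}. For row sums $1$, the number $\lambda_1(1)$ is the largest exponent
of the synchronous solution itself.

Let $\alpha_1$ be the largest exponent of the instantaneous equation
$\dot\xi=A(t)\xi$. The works \cite{Kinzel,Flunkert,Heil} predict the following
behavior as $\tau\to\infty$.

\smallskip\noindent
(P1) [strong chaos]: if $\alpha_1>0$, then $\lambda_1(\sigma)\approx\alpha_1$
and no network synchronizes.\\
(P2) [disc law]: if $\alpha_1<0$, then
$\tau\lambda_1(\sigma)\approx\ln(|\sigma|/r)$ for some radius $r$.\\
(P3) [radius]: $r=e^{-\tau\lambda_1(1)}$.
\smallskip

We determine in which sense these predictions are true. Apart from bounds on
the coefficients, we assume only stationarity and a separation of time scales.
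No hyperbolicity, mixing or smoothness in time is needed. We show that:
\begin{itemize}
\item (P1) and (P2) hold outside a small set of values $\sigma$, and they
extend to the further Lyapunov exponents;
\item this set cannot be omitted, and (P3) can fail;
\item with arbitrarily weak noise, all three predictions hold without
exceptions.
\end{itemize}
For nodes of Mackey--Glass or Ikeda type, the result on (P2) applies to every
compactly supported invariant measure, and the exceptional set is exponentially
small in $\tau$. In addition, we find the exact largest delay at which a given
chaotic system can be synchronized over a given class of networks, and we
extend (P2) to several delays.

We briefly review earlier work. The spectrum at large delay was described
rigorously for equilibria in \cite{LWY} and for periodic orbits in
\cite{SWLY}, with consequences for synchronization in \cite{Maia}. Exponents
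that do not vanish as $\tau\to\infty$ were studied for chaotic systems in
\cite{Lepri}. Kinzel et al.\ \cite{Kinzel} argued, with the help of solvable
maps and simulations, that chaotic units cannot be synchronized at long delays.
Flunkert et al.\ \cite{Flunkert} derived (P2) for equilibria and periodic
orbits, and argued for chaotic attractors through the orbits embedded in them.
Heiligenthal et al.\ \cite{Heil} introduced strong and weak chaos, derived (P3)
formally, and supported the classification by simulations and experiments. To
our knowledge, none of the predictions has been proved for general chaotic
states. One obstacle is that \eqref{eq:lin} has no characteristic equation.
Another is that Lyapunov exponents can jump under arbitrarily small
perturbations \cite{Bochi}, so that small terms cannot be neglected.

We replace the characteristic equation by potential theory in $\sigma$. The use
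of subharmonicity for Lyapunov exponents goes back to Herman \cite{Herman} and
to Craig and Simon \cite{CS}, and Cartan's estimate is a standard tool in that
subject \cite{GS}. Our delay limit is related to optimal gain margins of
time-invariant systems \cite{Tannenbaum} and to optimal polynomial iterations
\cite{DTT}. The main new observation is that $\tau\lambda_1$ is the potential
of a charge of mass at most one, and that a long delay forces almost all of
this charge into a tiny disc around $\sigma=0$.

\section{General results for stationary states}\label{sec:main}

We begin with the setting. Throughout, $(A(t),B(t))_{t\in\R}$ is a measurable
random process of complex $n\times n$ matrices satisfying

\smallskip\noindent
(H1) [stationarity]: its law is invariant under the shift by $\tau$, and
$\|A(t)\|\le M$, $\E\|B(t)\|\le M$ for all $t$.
\smallskip

\noindent
For example, the synchronous solution of \eqref{eq:net} may be distributed
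according to any compactly supported invariant measure. Periodic coefficients
are included by giving them a uniformly distributed phase. In statements about
$\tau\to\infty$, the process may depend on $\tau$, but $M$ is fixed.

Let $U(t,s)$ be the evolution matrix of $\dot\xi=A(t)\xi$, and let
$\Phi_t(\sigma)$ be the solution operator of \eqref{eq:lin} on
$C([-\tau,0],\C^n)$ from time $0$ to time $t$. We write $\wedge^p\Phi$ for the
operator induced by $\Phi$ on bounded alternating $p$-linear forms, and set
\begin{equation}
\Lambda_p(\sigma)=\lim_{j\to\infty}\frac1{pj\tau}\,
\E\ln\|\wedge^p\Phi_{j\tau}(\sigma)\|\in[-\infty,\infty).\label{eq:Lambda}
\end{equation}
The limit exists by subadditivity. By the multiplicative ergodic theorem
\cite{GTQ}, we have $\Lambda_p=(\lambda_1+\dots+\lambda_p)/p$, where
$\lambda_1\ge\lambda_2\ge\dots$ are the Lyapunov exponents of \eqref{eq:lin},
or their expectations if the process is not ergodic. We call $\sigma$
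\emph{stable} if $\lambda_1(\sigma)<0$. The \emph{instantaneous exponents}
$\alpha_p=\lambda_p(0)$ are those of $U$, and $\alpha_p=-\infty$ for $p>n$.

\begin{defn}
A subset of $\C$ has \emph{size at most $h$} if it can be covered by discs
whose radii have sum at most $h$.
\end{defn}

Such a set meets every line in length at most $2h$, so that it is also small
for real $\sigma$. The next condition says that the instantaneous exponents
settle within a time much shorter than the delay. Here $s_i$ denotes the $i$-th
singular value.

\smallskip\noindent
(H2) [separated time scales]: there are times $T\to\infty$ with $T=o(\tau)$ and
\[
\sup_s\ \E\Bigl|\frac1T\ln s_i\bigl(U(s+T,s)\bigr)-\alpha_i\Bigr|\to0,
\qquad i=1,\dots,n.
\]
By the subadditive ergodic theorem, (H2) holds whenever $A$ is a stationary
ergodic process that does not depend on $\tau$. This covers constant $A$ and
diffusive coupling.

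For the disc law we need less than (H2). Given $a>0$, define the
\emph{overshoot}
\[
D=\E\ln\sup_{0\le t\le\tau}\Bigl(e^{at}\|U(t,0)\|
+\int_0^te^{a(t-s)}\|U(t,s)B(s)\|\,ds\Bigr)\ge0.
\]
If (H2) holds and $\limsup\alpha_1<-a$, then $D=o(\tau)$, see
Lemma~\ref{lem:D}. If $\|U(t,s)\|\le Me^{-2a(t-s)}$ for $t\ge s$, then
$D=O(\ln\tau)$, and $D=O(1)$ when $B$ is uniformly bounded. The last case
contains all networks \eqref{eq:net} with linear Hurwitz $f$ and bounded $Dg$.

We also introduce the phase averages and the radius
\[
\gamma_p=\frac{\tau}{2\pi}\int_0^{2\pi}\Lambda_p(e^{i\varphi})\,d\varphi,
\qquad r=e^{-\gamma_1}.
\]

\begin{thm}[Disc law]\label{thm:disc}
Let $a>0$, $R\ge1$, $p\ge1$, and suppose that
\begin{equation}
\delta:=\frac{2(1+D-\gamma_p)}{a\tau}\le\frac1{2R}.\label{eq:delta}
\end{equation}
Then $\delta\ge2/(a\tau)$, and for all $\sigma$ in the annulus
$1/R\le|\sigma|\le R$,
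\begin{equation}
\tau\Lambda_p(\sigma)\le\gamma_p+\ln|\sigma|+4R\delta.\label{eq:upper}
\end{equation}
For every $h\in(0,1]$, the opposite estimate
\begin{equation}
\tau\Lambda_p(\sigma)\ge\gamma_p+\ln|\sigma|
-\delta\bigl(7R+\ln(1/h)\bigr)\label{eq:lower}
\end{equation}
holds in this annulus outside a set of size at most $h$.
\end{thm}

\begin{cor}\label{cor:disc}
Let $D=o(\tau)$ for some $a>0$, and fix $R\ge1$ and $\eta>0$. For large $\tau$,
the following holds in the annulus $1/R\le|\sigma|\le R$. Every $\sigma$ with
$|\sigma|\le re^{-\eta}$ is stable. The stable $\sigma$ with
$|\sigma|\ge re^{\eta}$ form a set of size at most $Ce^{-c\eta\tau/(1+D)}$,
where $C,c>0$ depend only on $a$ and $R$.
\end{cor}

Let us comment on these statements. The constants in Theorem~\ref{thm:disc} do
not depend on $p$, so that $p$ may grow in proportion to $\tau$. If
$\lambda_1(1)\ge0$, as for a periodic or chaotic synchronous solution, then
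$\gamma_1\ge-\ln2$ by \eqref{eq:crude} below. Hence $\delta=O((1+D)/\tau)$ for
$p=1$. By the maximum principle, the stable part of the annulus in
Corollary~\ref{cor:disc} extends to a full disc. For constant coefficients, the
radius is asymptotically the inverse of the largest spectral radius of
$(i\omega I-A)^{-1}B$, $\omega\in\R$. This is the quantity that appears in
\cite{LWY} and in the absolute stability criterion of \cite{YWPT}.

The second theorem concerns instantaneous instabilities. We write
$y^+=\max(y,0)$.

\begin{thm}[Strongly unstable spectrum]\label{thm:strong}
Let $R\ge1$. For all $\tau>0$, $p\le n$ and $h\in(0,1]$,
\begin{equation}
\Lambda_p(\sigma)\ge\frac{\alpha_1+\dots+\alpha_p}{p}
-\frac1\tau\ln\frac{28R}{h}\label{eq:strong}
\end{equation}
for $|\sigma|\le R$ outside a set of size at most $h$. Under \textup{(H2)}, for
every $p\ge1$,
\begin{equation}
\lambda_p(\sigma)^+-\alpha_p^+\to0\qquad(\tau\to\infty)\label{eq:split}
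\end{equation}
uniformly for $|\sigma|\le R$ outside a set of size at most $e^{-\sqrt\tau}$.
\end{thm}

The exceptional set in the disc law is a real phenomenon.

\begin{thm}[Stability islands]\label{thm:island}
Let $n=2$ and $A=-2I$. For integer $\tau\to\infty$, there are real, periodic,
uniformly bounded coefficients $B$ such that
$\tau\lambda_1(\sigma)\to\ln(2|\sigma|)$ for all $\sigma\ne0,1$, while the disc
$|\sigma-1|\le2^{-\tau-3}$ is stable.
\end{thm}

Here $D=O(1)$, so the exponential order of the bound in
Corollary~\ref{cor:disc} is optimal. Moreover, (P3) fails: since
$\lambda_1(1)<0$, it predicts a radius larger than $1$, whereas the true radius
is $1/2$.

Such islands need precise cancellations, and weak noise destroys them. Consider
a network with row sums $1$ that is driven by a common noise,
\begin{equation}
dx_i=\Bigl[f(x_i)+\kappa(t)\sum_jG_{ij}\,g(x_j(t-\tau))\Bigr]dt+\eps\,dW,
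\qquad0<\eps\le1.\label{eq:noisy}
\end{equation}
We assume that $f,g\in C^1(\R^n,\R^n)$ and that $Df$, $g$, $Dg$ are bounded by
$M/2$. The process $W$ is a standard Wiener process in $\R^n$. The gain is
$\kappa(t)=\kappa_l=1+\eps\eta_l$ on $[l\ell,(l+1)\ell)$. Here $\ell\ge1$ is any
correlation time with $\tau/\ell\in\mathbb N$, and the $\eta_l$ are standard
normal and independent of each other and of $W$.

Let $x$ be a synchronous solution such that the law of $(x,\kappa)$ is
invariant under the shift by $\tau$, and such that the noise after each time
$l\ell$ is independent of the history of $(x,\kappa)$. The coefficients of
\eqref{eq:lin} are now $A(t)=Df(x(t))$ and $B(t)=\kappa(t)Dg(x(t-\tau))$.

\begin{thm}[No exceptions under noise]\label{thm:noise}
Consider \eqref{eq:noisy} with $\tau\ge2$.

\textup{(I)} For all $\sigma\in\C$ and $p\le n$, with $C=C(M)$,
\[
\Lambda_p(\sigma)\ge\frac{\alpha_1+\dots+\alpha_p}{p}
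-\frac{C\ln(\tau/\eps)}{\tau}.
\]
If \textup{(H2)} holds and $\ln(1/\eps)=o(\tau)$, then \eqref{eq:split} holds
uniformly on bounded subsets of $\C$, in particular at $\sigma=1$.

\textup{(II)} If the number $\delta$ from \eqref{eq:delta} is at most $1/(4R)$,
then, with $C=C(M,a,R)$,
\[
\bigl|\tau\Lambda_p(\sigma)-\tau\Lambda_p(1)-\ln|\sigma|\bigr|
\le C\delta\ln(\tau/\eps)\qquad\text{for all }1/R\le|\sigma|\le R.
\]
\end{thm}

Thus, if $\lambda_1(1)\ge0$ and $(1+D)\ln(\tau/\eps)=o(\tau)$, we have
\[
\tau\lambda_1(\sigma)=\tau\lambda_1(1)+\ln|\sigma|+o(1)
\qquad\text{for every }\sigma\ne0.
\]
This is (P2) together with (P3). For linear Hurwitz $f$, noise as weak as
$\eps=e^{-\sqrt\tau}$ suffices.

Our last result for one delay is not asymptotic. For a compact set $K\subset\C$
of positive logarithmic capacity, let $g_K$ be the Green function of the
unbounded component of $\C\setminus K$ with pole at infinity, extended by zero.

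\begin{thm}[Delay limit]\label{thm:limit}
Let $\tau>0$ and the process $A$ be given, and let $K\subset\C\setminus\{0\}$ be
compact and of positive capacity. Then
\[
\inf_B\ \max_{\sigma\in K}\lambda_1(\sigma)=\alpha_1-\frac{g_K(0)}{\tau},
\]
where $B$ ranges over all processes such that $(A,B)$ satisfies \textup{(H1)}
with some $M$.
\end{thm}

For example, take an ergodic state of $\dot x=f(x)$ with compact support and
largest exponent $\alpha_1>0$. Let $-G$ range over the Laplacians of all
connected undirected weighted graphs with nonzero eigenvalues in $[1,Q]$,
$Q>1$. A coupling function $g$, possibly periodic in time, that makes
synchronization linearly stable in all these networks exists if and only if
\[
\tau<\frac1{\alpha_1}\ln\frac{\sqrt Q+1}{\sqrt Q-1}.
\]

\noindent\textbf{Organisation of the manuscript.}
Section~\ref{sec:examples} contains explicitly solvable equations, including
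the proof of Theorem~\ref{thm:island}. In Sec.~\ref{sec:one} we interpret the
exponents as potentials. Several delays are treated in Sec.~\ref{sec:multi}.
The remaining proofs are collected in Sec.~\ref{sec:proofs}, and
Sec.~\ref{sec:con} lists open problems.

\section{Scalar and planar DDEs}\label{sec:examples}

All examples are built from one elementary step.

\begin{lem}\label{lem:step}
Let $0<w\le\min(d,\tau)$ and $t_1=t_0+\tau+d$. Suppose that
$\dot\xi=c\xi+\sigma b(t)\xi(t-\tau)$ on $[t_0,t_1]$, where
$b=\beta e^{-cd}/w$ on the window $[t_1-w,t_1)$ and $b=0$ before it. Then
\[
\xi(t_1)=\bigl(e^{c(\tau+d)}+\sigma\beta\bigr)\xi(t_0).
\]
\end{lem}

\begin{proof}
For $t$ in the window we have $t-\tau\in[t_0,t_1-w]$, and therefore
$\xi(t-\tau)=e^{c(t-\tau-t_0)}\xi(t_0)$. The integrand in the variation of
constants formula thus equals $\sigma\beta\xi(t_0)/w$ on the window.
\end{proof}

\subsection{A negative instantaneous exponent is not enough}

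Alternate two steps with $d=w=\beta=1$, the first with $c=0$ and the second with
$c=-2$. The coefficients are uniformly bounded and $\alpha_1=-1$. The multiplier
over the period $2(\tau+1)$ is $(1+\sigma)(\sigma+e^{-2(\tau+1)})$, so that
\[
\tau\lambda_1(\sigma)\to\tfrac12\ln|\sigma(1+\sigma)|.
\]
The limiting stability region is bounded by a Cassini oval. Hence (P2) requires
some separation of time scales.

\subsection{Optimal couplings}

\begin{lem}\label{lem:poly}
Let $q(\sigma)=\prod_{j=1}^k(1-\sigma/\zeta_j)$ and $0<d\le\tau$. For every
process $A$, there is a bounded process $B$ such that
\[
\lambda_1(\sigma)=\alpha_1+\frac{\ln|q(\sigma)|}{k(\tau+d)}.
\]
\end{lem}

\begin{proof}
Let the scalar function $b$ repeat periodically $k$ steps of
Lemma~\ref{lem:step} with $c=0$, $w=d$ and $\beta=-1/\zeta_j$. Give it an
independent uniform phase, and put $B(t)=b(t)U(t,t-\tau)$. The substitution
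$\xi(t)=U(t,0)y(t)$ turns \eqref{eq:lin} into $\dot y=\sigma b(t)y(t-\tau)$.
Over each period, $y$ is multiplied by the scalar $q(\sigma)$.
\end{proof}

In a diffusive network, this $B$ corresponds to the coupling function
$g(t,x)=b(t)\phi^\tau(x)$, where $\phi^t$ is the flow of $f$. It is real when
the $\zeta_j$ are real.

\subsection{Stability islands}

\begin{proof}[Proof of Theorem~\ref{thm:island}]
For $i=1,2$, let $\chi_i$ be the indicator function of the union of the windows
$[j(\tau+i)-1,\,j(\tau+i))$, $j\in\mathbb Z$. Windows of the two kinds overlap
only when both end at a multiple of $P=(\tau+1)(\tau+2)$. Put
\[
B(t)=2N(t)\diag\bigl(e^2\chi_1(t),e^4\chi_2(t)\bigr),\qquad
N_0=\begin{pmatrix}1&-2\\1&-2\end{pmatrix},
\]
where $N=N_0$ on the common windows and $N=I$ elsewhere.

Write $z=2\sigma$ and $e_i=e^{-2(\tau+i)}$. The solution for $t\ge0$ depends
only on $\xi(0)$. By Lemma~\ref{lem:step} with $d=i$ and $w=1$, each step of the
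component $\xi_i$ multiplies it by $z+e_i$. The only exception is the last step
of the period, in which the two delayed contributions are mixed by $N_0$. The
components make $\tau+2$ and $\tau+1$ steps per period. Hence
$\xi(P)=\mathcal M\xi(0)$ with
\begin{align*}
\mathcal M&=\bigl(zN_0+\diag(e_1,e_2)\bigr)
\diag\bigl((z+e_1)^{\tau+1},(z+e_2)^{\tau}\bigr)\\
&=z^{\tau+1}\left[\begin{pmatrix}z&-2\\z&-2\end{pmatrix}
+O(\tau e^{-2\tau})\right],
\end{align*}
locally uniformly in $z\ne0$. The last matrix has the eigenvalues $0$ and $z-2$.
Therefore the spectral radius of $\mathcal M$ is
\[
e^{P\lambda_1(\sigma)}
=|2\sigma|^{\tau+1}\bigl(2|\sigma-1|+O(\sqrt\tau\,e^{-\tau})\bigr).
\]
This gives the stated limit for $\sigma\ne0,1$. For $|\sigma-1|\le2^{-\tau-3}$,
the right-hand side is at most $1/2+o(1)$.
\end{proof}

\section{The case of one delay, exponents as potentials}\label{sec:one}

\subsection{Auxiliary results}

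Let $\cL$ be the class of subharmonic functions $u\not\equiv-\infty$ on $\C$
such that $u(\sigma)-\ln^+|\sigma|$ is bounded above. Put
\[
k(\sigma,\zeta)=\ln|\sigma-\zeta|-\ln^+|\zeta|.
\]
This kernel has mean zero over $|\sigma|=1$, and
$k(\sigma,\zeta)\le\ln(1+|\sigma|)$. The first two lemmas are classical, and we
include the short arguments.

\begin{lem}\label{lem:riesz}
Let $u\in\cL$, let $\nu=\Delta u/2\pi$, and let $m(\rho)$ be the mean of $u$
over $|\sigma|=e^\rho$. Then $\nu(\C)\le1$ and
\[
m(\rho)-m(\rho')=\int_{\rho'}^{\rho}\nu\{|\zeta|\le e^s\}\,ds,\qquad
u(\sigma)=m(0)+\int k(\sigma,\zeta)\,d\nu(\zeta).
\]
\end{lem}

\begin{proof}
The first identity is Jensen's formula. With $m(\rho)\le\rho^++C$, it gives
$\nu(\C)\le1$. The integral $v=\int k\,d\nu$ belongs to $\cL$ and has the same
Laplacian as $u$, so $u-v$ is harmonic. Both functions are at most
$\ln^+|\sigma|+C$ and have nondecreasing circular means. Hence the mean of
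$|u-v|$ over $|\sigma|=e^\rho$ is $O(\rho)$ as $\rho\to\infty$. By the Poisson
formula, $u-v$ is constant, and averaging over the unit circle identifies the
constant.
\end{proof}

\begin{lem}\label{lem:cartan}
Let $\mu$ be a positive measure of mass at most $\delta$, and let $R\ge1$ and
$h\in(0,1]$. Then $\int k(\sigma,\zeta)\,d\mu(\zeta)\ge-\delta\ln(28R/h)$ for
$|\sigma|\le R$ outside a set of size at most $h$.
\end{lem}

\begin{proof}
Cartan's estimate \cite[Lecture 11]{Levin} states the following. If $\mu'$ is a
finite positive measure with compact support and $0<H<1$, then
$\int\ln|\sigma-\zeta|\,d\mu'\ge\mu'(\C)\ln(H/e)$ outside a set of size at most
$5H$. Apply it with $H=h/5$ to the part of $\mu$ in $|\zeta|\le2R$, where
$k\ge\ln|\sigma-\zeta|-\ln(2R)$, and note that $10e<28$. For $|\zeta|>2R$ we
have $k\ge-\ln2$.
\end{proof}

\begin{lem}\label{lem:gauss}
There is an absolute constant $C_0$ with the following property. If $u\in\cL$
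and $\kappa$ is a real normal variable with mean $\mu$ and variance $s^2>0$,
then
\[
|\E u(t\kappa)-\E u(\kappa)|\le C_0\,(2+|\mu|/s)\,|\ln t|
\qquad\text{for all }t>0.
\]
\end{lem}

\begin{proof}
Let $Z=(\kappa-\mu)/s$. The second moment of $\ln(|Z-\zeta|/(1+|\zeta|))$ is
bounded uniformly in $\zeta\in\C$. Hence the standard deviation of
$\ln|Y-\zeta|$ is at most an absolute constant $C_0$ for every $\zeta$ and every
nondegenerate real normal variable $Y$. By Lemma~\ref{lem:riesz} and Minkowski's
inequality, the standard deviation of $u(t\kappa)$ is at most $C_0$ as well.
Differentiating the density of $t\kappa$, we find
\[
t\frac d{dt}\E u(t\kappa)=\E\bigl[u(t\kappa)\,(Z^2-1+Z\mu/s)\bigr].
\]
The second factor has mean zero and variance $2+\mu^2/s^2$. It remains to apply
the Cauchy--Schwarz inequality and to integrate in $t$.
\end{proof}

\subsection{The charge of a delay equation}

\begin{lem}\label{lem:main}
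The function $u=\tau\Lambda_p$ belongs to $\cL$ or is identically $-\infty$.
Moreover,
\begin{equation}
u(\sigma)\le-a\tau+D\qquad\text{for }|\sigma|\le e^{-a\tau}.\label{eq:inner}
\end{equation}
\end{lem}

\begin{proof}
For $0\le t\le\tau$ we have
\begin{equation}
\xi(t)=U(t,0)\xi(0)+\sigma\int_0^tU(t,s)B(s)\xi(s-\tau)\,ds.\label{eq:voc}
\end{equation}
Thus $\Phi_{j\tau}(\sigma)$ is a product of $j$ operators that are affine in
$\sigma$. The function $(pj)^{-1}\ln\|\wedge^p\Phi_{j\tau}(\sigma)\|$ is
therefore subharmonic or identically $-\infty$. By (H1), it is at most
$\ln^+|\sigma|$ plus an integrable random variable. Its expectation $u_j$ is
upper semicontinuous by Fatou's lemma, and it has the sub-mean property by
Fubini's theorem. Stationarity gives $u_{2j}\le u_j$. So $u$ is the decreasing
limit of $u_1,u_2,u_4,\dots$, and the first claim follows.

The substitution $\xi(t)=e^{wt}y(t)$, $w\in\C$, yields the identity
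\begin{equation}
\Lambda_p(A;e^{w\tau}\sigma)=\Re w+\Lambda_p(A-wI;\sigma),\label{eq:gauge}
\end{equation}
in which the dependence on $A$ is made explicit. Take $w=-a$ and $|\sigma|\le1$.
By \eqref{eq:voc} with $A+aI$ in place of $A$, we have
$\tau\Lambda_p(A+aI;\sigma)\le\E\ln\|\Phi_\tau(A+aI;\sigma)\|\le D$.
\end{proof}

For $\gamma_p>-\infty$, Lemmas~\ref{lem:riesz} and \ref{lem:main} give
\begin{equation}
\tau\Lambda_p(\sigma)=\gamma_p+\int k(\sigma,\zeta)\,d\nu(\zeta)
\le\gamma_p+\ln(1+|\sigma|).\label{eq:crude}
\end{equation}
The boundary of the stability region is thus governed by the potential of a
charge $\nu$. The mass of $\nu$ is at most one because a signal can pass through
the delay line at most once in time $\tau$. In these terms, the disc law says
that $\nu$ is close to a unit charge at the origin. The island of
Theorem~\ref{thm:island} comes from a charge of order $1/\tau$ near $\sigma=1$.

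\subsection{Consequences of the separation of time scales}

\begin{lem}\label{lem:D}
If \textup{(H2)} holds and $\limsup\alpha_1<-a$, then $D=o(\tau)$.
\end{lem}

\begin{proof}
Put $X_l=\ln^+(e^{aT}\|U(lT,(l-1)T)\|)$. By (H2), $\E X_l=o(T)$ uniformly in
$l$. For $0\le s\le t\le\tau$, we split $[s,t]$ at the multiples of $T$ and
obtain
\[
\ln\bigl(e^{a(t-s)}\|U(t,s)\|\bigr)\le2(M+a)T+\sum_{1\le l\le\tau/T}X_l.
\]
By Jensen's inequality, $D\le2(M+a)T+o(\tau)+\ln(1+M\tau)$.
\end{proof}

\begin{lem}\label{lem:upper}
If \textup{(H2)} holds, then
$p\Lambda_p(\sigma)\le\alpha_1^++\dots+\alpha_p^++o(1)$ for every $p$, uniformly
for $|\sigma|\le R$.
\end{lem}

\begin{proof}
Fix $c>0$. By \eqref{eq:gauge}, passing to $A-cI$ and $e^{-c\tau}\sigma$ lowers
$\Lambda_p$ by $c$. Consider the new equation on the space
$X=\C^n\times L^\infty((-\tau,0),\C^n)$ of pairs $(v,\psi)$ of a present value
and a history, with the norm $\max(|v|,\theta\|\psi\|_\infty)$, where
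$\theta=e^{-c\tau/2}$. This does not change the limit \eqref{eq:Lambda}, since
the continuous functions embed in $X$ and $\Phi_\tau$ maps $X$ into them.

By variation of constants, the solution operator from time $s$ to time $s+T$ has
the form $\Psi=(V\oplus S)+E$. Here $V=e^{-cT}U(s+T,s)$, the contraction $S$
shifts the history and fills it up with zeros, and
\[
\|E\|\le\theta e^{MT}(Y-1),\qquad Y=2+R\int_s^{s+T}\|B(t)\|\,dt.
\]
Expanding a $p$-linear form in each of its arguments, we obtain
\[
\|\wedge^p\Psi\|\le C_{p,n}\prod_{i\le\min(p,n)}\max\bigl(1,s_i(V)\bigr)
+p\,\theta e^{pMT}Y^p.
\]
Since $T=o(\tau)$, we have $p\,\theta e^{pMT}\le1$ for large $\tau$. Also,
$\E\ln Y=O(\ln T)$. Hence (H2) gives
$T^{-1}\E\ln\|\wedge^p\Psi\|\le\alpha_1^++\dots+\alpha_p^++o(1)$, uniformly in
$s$. By submultiplicativity, the same bound holds for $p(\Lambda_p(\sigma)-c)$.
Finally, $c>0$ was arbitrary.
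\end{proof}

\section{Multiple delays}\label{sec:multi}

For equilibria, hierarchically large delays make all feedback phases irrelevant
\cite{YWPT}. We prove a counterpart for stationary states and for large delays
of comparable lengths. Consider a sequence of equations
\[
\dot\xi(t)=A(t)\xi(t)+\sum_{k=1}^m\sigma_kB_k(t)\xi(t-\tau_k),
\qquad\sigma\in\C^m,
\]
with $\tau=\min_k\tau_k\to\infty$. The laws of the coefficients are invariant
under all time shifts, and $\lambda_1(\sigma)$ is defined as in
\eqref{eq:Lambda}. We assume:

\smallskip\noindent
(M1) [instantaneous stability]: $\|A\|,\|B_k\|\le M$, and
$\|U(t,s)\|\le Me^{-2a(t-s)}$ for $t\ge s$.\\
(M2) [comparable delays]: $\tau_k/\tau\to c_k<\infty$.\\
(M3) [no integer relations]: $|\sum_kl_k\tau_k|\to\infty$ for every
$l\in\mathbb Z^m\setminus\{0\}$.

\begin{thm}\label{thm:multi}
Along a subsequence, one of the following two cases occurs.

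\textup{I.} $\tau\lambda_1\to-\infty$ locally uniformly on $\C^m$.

\textup{II.} There is a convex function $\Gamma:\R^m\to\R$, nondecreasing in
each variable and satisfying $\Gamma(\rho+sc)=\Gamma(\rho)+s$ for $s\in\R$, such
that
\[
\tau\lambda_1(\sigma)-\Gamma(\ln|\sigma_1|,\dots,\ln|\sigma_m|)\to0
\]
in $L^1$ on every torus $|\sigma_k|=e^{\rho_k}$. The positive part of this
difference tends to zero locally uniformly on $(\C\setminus\{0\})^m$.
\end{thm}

The disc is thus replaced by the region $\Gamma<0$, which depends only on the
moduli $|\sigma_k|$ and is convex in their logarithms.

\begin{proof}
For the $j$-th equation, put $u_j(z,\sigma)=\tau\lambda_1(A-zI;\sigma)$ on
$\{\Re z>-a\}\times\C^m$. The solution operators are holomorphic in
$(z,\sigma)$, so $u_j$ is plurisubharmonic by the argument of
Lemma~\ref{lem:main}. It is finite at $\sigma=0$. Variation of constants over
the time $\tau$ and (M1) give
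$u_j\le\ln^+(M+M^2a^{-1}\sum_k|\sigma_k|)$.

We use the following compactness theorem \cite[Theorem 4.1.9]{Hormander}. A
sequence of subharmonic functions on a domain that is locally uniformly bounded
above either tends to $-\infty$ locally uniformly, or has a subsequence
converging in $L^1_{\rm loc}$ to a subharmonic function $u$. In the second case,
\begin{equation}
\limsup_j\ \sup_K(u_j-F)\le\sup_K(u-F)\label{eq:hartogs}
\end{equation}
for every compact set $K$ and every continuous function $F$ on $K$. The first
alternative is case I, so we assume the second.

As in \eqref{eq:gauge}, we have
\begin{equation}
u_j(z,e^{w\tau_1}\sigma_1,\dots,e^{w\tau_m}\sigma_m)
=\tau\Re w+u_j(z+w,\sigma).\label{eq:gauge2}
\end{equation}
Let $\omega$ be uniformly distributed on $[0,h]$. By (M3), all nontrivial
Fourier coefficients of the law of $(e^{i\omega\tau_k})_k$ tend to zero, so this
law tends to the Haar measure of the torus. Since $h>0$ is arbitrary, every
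point of the torus is a limit of $(e^{i\omega_j\tau_k})_k$ with $\omega_j\to0$.
Passing to the limit in $L^1_{\rm loc}$ in \eqref{eq:gauge2} with $w=i\omega_j$,
we see that $u$ does not depend on the phases of the $\sigma_k$. The choice
$w=s/\tau$ gives $u(z,(e^{sc_k}\sigma_k)_k)=s+u(z,\sigma)$.

It remains to restrict to $z=0$. Let $m_j$ be the average of $u_j$ over the
phases. It is plurisubharmonic, and by \eqref{eq:gauge2} with imaginary $w$ it
does not depend on $\Im z$. Hence it is a finite convex function of
$(\Re z,\rho)$, where $\rho_k=\ln|\sigma_k|$, and it is nondecreasing in each
$\rho_k$. Since $u$ equals its own phase average, $m_j\to u$ in $L^1_{\rm loc}$.
For convex functions, this convergence is locally uniform. Thus $u$ is a
continuous convex function of $(\Re z,\rho)$, and we let $\Gamma$ be its
restriction to $z=0$.

Now \eqref{eq:hartogs} with $F=u$ gives the claim about the positive part. The
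mean of $u_j(0,\cdot)-\Gamma$ over each torus tends to zero, and so does its
positive part. This proves the convergence in $L^1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:disc}, \ref{thm:strong}, \ref{thm:noise}
and \ref{thm:limit}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
By \eqref{eq:delta}, $\gamma_p$ is finite, so $u=\tau\Lambda_p\in\cL$. We use the
notation of Lemma~\ref{lem:riesz} and put $N(s)=\nu\{|\zeta|\le e^s\}\le1$.

1. \emph{The charge concentrates at the origin.} We have $m(0)=\gamma_p$, and
$m(-a\tau)\le-a\tau+D$ by \eqref{eq:inner}. Hence
\[
0\le\int_{-a\tau}^0\bigl(1-N(s)\bigr)\,ds\le D-\gamma_p.
\]
In particular, $\delta\ge2/(a\tau)\ge e^{-a\tau/2}$. Since $1-N$ is nonnegative
and nonincreasing, we also get $1-N(-a\tau/2)\le\delta$. Thus $\nu=\nu_0+\nu_1$,
where $\nu_0$ is carried by the disc $|\zeta|\le\delta$ and has mass in
$[1-\delta,1]$, while $\nu_1$ has mass at most $\delta$.

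2. \emph{The potential of $\nu_0$.} Let $\sigma$ lie in the annulus and
$|\zeta|\le\delta$. Then $|\zeta/\sigma|\le R\delta\le1/2$, so
$|k(\sigma,\zeta)-\ln|\sigma||\le2R\delta$. Therefore
\[
\Bigl|\int k\,d\nu_0-\ln|\sigma|\Bigr|\le2R\delta+\delta\ln R\le3R\delta.
\]

3. \emph{The potential of $\nu_1$.} It is at most $\delta\ln(1+R)\le R\delta$.
By Lemma~\ref{lem:cartan} and $\ln(28R)\le4R$, it is at least
$-\delta(4R+\ln(1/h))$ outside a set of size at most $h$. Inserting these bounds
into the representation \eqref{eq:crude} gives \eqref{eq:upper} and
\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disc}]
If $\gamma_1<-\ln(1+R)$, then $r>R$ and the whole annulus is stable by
\eqref{eq:crude}. Otherwise $\delta\le C(a,R)(1+D)/\tau\to0$. We then use
\eqref{eq:upper}, and \eqref{eq:lower} with $h=e^{7R-\eta/\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
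For $p\le n$, the sub-mean property gives $\gamma_p\ge\tau\Lambda_p(0)>-\infty$.
So \eqref{eq:strong} follows from \eqref{eq:crude} and Lemma~\ref{lem:cartan}
with $\delta=1$.

Apply \eqref{eq:strong} for all $p\le n$ with $h=e^{-\sqrt\tau}/n$. Since the
exponents are ordered,
\[
\lambda_1^++\dots+\lambda_p^+=\max(0,\Lambda_1,2\Lambda_2,\dots,p\Lambda_p).
\]
Outside the union of the $n$ exceptional sets, this quantity is at least
$\alpha_1^++\dots+\alpha_p^+-o(1)$. Lemma~\ref{lem:upper} gives the matching
upper bound. Subtracting the results for $p$ and $p-1$ proves \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Changing a gain $\kappa_l$ changes the whole future of the solution. We avoid
this difficulty by conditioning on the solution. Because of the additive noise,
the gains remain random under this conditioning.

1. \emph{The conditional law of the gains.} Let $I_l=[l\ell,(l+1)\ell]$. Since
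$\ell\le\tau$, the function $y(t)=g(x(t-\tau))$ on $I_l$ is determined by the
history of $x$ up to time $l\ell$. Given this history, the path $x|_{I_l}$ and
the process
\[
Z(t)=\eta_l\int_{l\ell}^ty(s)\,ds+W(t)-W(l\ell),\qquad t\in I_l,
\]
determine each other through $dx=(f(x)+y)\,dt+\eps\,dZ$. Given the history of
$(x,\kappa)$, the pair $(\eta_l,Z)$ is Gaussian, with a law that depends only on
$y$. Hence the conditional law of $x|_{I_l}$ does not involve the earlier gains.
Conditioning also on $Z$, the variable $\eta_l$ is normal with variance
$(1+\int_{I_l}|y|^2)^{-1}$ and with a mean that is a function of $x$.

We multiply these transition laws over $0\le l<j\tau/\ell$. It follows that,
given $x$ on $[-\tau,j\tau]$, the corresponding gains $\kappa_l$ are independent
normal variables. Their means $\mu_l$ and standard deviations $s_l$ satisfy
\[
\E|\mu_l|\le\E|\kappa_l|\le2,\qquad s_l\ge\eps(1+M^2\ell)^{-1/2}.
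\]

2. \emph{Continuity along rays.} Fix $x$ and $\sigma$, and regard
$\Phi_{j\tau}(\sigma)$ as a function of the gains. It is affine in each
$\kappa_l$, because the delayed argument on $I_l$ lies before $I_l$. Hence
$F=p^{-1}\ln\|\wedge^p\Phi_{j\tau}(\sigma)\|$, as a function of any one gain,
belongs to $\cL$ or is identically $-\infty$. Unless the polynomial
$\wedge^p\Phi_{j\tau}(\sigma)$ vanishes for all gains, $F$ is integrable with
respect to every nondegenerate normal law.

Replacing $\sigma$ by $t\sigma$, $t>0$, is the same as multiplying all gains by
$t$. We multiply them one at a time and apply Lemma~\ref{lem:gauss} each time.
The conditional expectation of $F$ changes by at most
$C_0|\ln t|\sum_l(2+|\mu_l|/s_l)$, or remains $-\infty$. We average over $x$,
divide by $j\tau$ and let $j\to\infty$. Since $\ell\ge1$, this gives
\begin{equation}
\Lambda_p(\sigma)\ge\Lambda_p(t\sigma)-C(M)\,\eps^{-1}|\ln t|.\label{eq:ray}
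\end{equation}

3. \emph{Removing the exceptional sets.} Let $h=\eps/\tau^2\le1/4$. A set of
size at most $h$ cannot contain a segment of length $3h$.

For (I), apply \eqref{eq:strong} with $R=2$ to the coefficients $(A,\sigma B)$.
It provides $t\in[1,1+3h]$ with
$\Lambda_p(t\sigma)\ge\Lambda_p(0)-\tau^{-1}\ln(56/h)$. Together with
\eqref{eq:ray}, this proves the first claim. The second follows from it and
Lemma~\ref{lem:upper}, as in the proof of Theorem~\ref{thm:strong}.

For (II), apply Theorem~\ref{thm:disc} with $2R$ in place of $R$. If
$1/R\le|\sigma|\le R$, there is $t\in[1,1+3h/|\sigma|]$ such that
\eqref{eq:lower} holds at $t\sigma$. By \eqref{eq:ray},
\[
\tau\Lambda_p(\sigma)\ge\gamma_p+\ln|\sigma|
-\delta\bigl(14R+2\ln(\tau/\eps)\bigr)-3C(M)R/\tau.
\]
Using \eqref{eq:upper} and $\delta\ge2/(a\tau)$, we conclude that
\[
\bigl|\tau\Lambda_p(\sigma)-\gamma_p-\ln|\sigma|\bigr|\le C\delta\ln(\tau/\eps)
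\]
throughout the annulus. It remains to subtract this estimate at $\sigma=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For any $B$, let $u=\tau\lambda_1\in\cL$ and $v=u-\max_Ku-g_K$. The function $v$
is subharmonic on $\C\setminus K$ and bounded above near infinity. Its upper
limit at every point of $\partial K$ is nonpositive, since $u$ is upper
semicontinuous and $g_K\ge0$. The maximum principle gives $v(0)\le0$, that is,
$\max_K\lambda_1\ge\alpha_1-g_K(0)/\tau$.

If $g_K(0)=0$, equality holds for $B=0$. Otherwise, $0$ lies in the unbounded
component of $\C\setminus K$. The Fekete polynomials $q_k$ of $K$ have degree
$k$, their zeros lie in $K$, and they satisfy
$(|q_k(0)|/\max_K|q_k|)^{1/k}\to e^{g_K(0)}$, see \cite[Sec.~5.5]{Ransford}.
Apply Lemma~\ref{lem:poly} to $q=q_k/q_k(0)$, and let $k\to\infty$ and $d\to0$.
\end{proof}

\section{Conclusions}\label{sec:con}

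The two mechanisms behind the absolute stability criterion for equilibria also
govern the long-delay stability of general stationary states, provided that the
time scales are separated. Instantaneous instabilities persist, and the feedback
phases become irrelevant. Without noise, this is true up to small exceptional
sets, which cannot be omitted from the disc law. With weak noise, the linear
stability of a weakly chaotic synchronous state is decided asymptotically by
comparing the transverse spectral radius of the coupling matrix with
$e^{-\tau\lambda_1(1)}$.

Several questions remain open. Our islands occur for periodic coefficients
designed for each delay, and we do not know whether they occur for the physical
measures of a fixed autonomous equation. We also do not know whether additive
noise alone removes them, or under which conditions the radius $r$ converges as
$\tau\to\infty$. Theorem~\ref{thm:multi} does not cover hierarchical delays.
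Finally, we have not shown that stability of a chaotic state at long delays
implies its stability at all delays, as it does for equilibria.

\end{document}
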